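\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sL}{\sqrt{L}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\erfc}{erfc}

\title[Maximal Riesz transforms]{Maximal Riesz transforms and divergent principal values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Riesz transform of every complete Riemannian manifold is now known to be of weak type $(1,1)$.
We prove that the corresponding statement for maximal truncations is false. In each dimension $d\ge2$
there is a manifold of bounded geometry on which the maximal Riesz transform is not of weak type $(p,p)$
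for any $1\le p<\infty$, whether one truncates by distance or by an arbitrary spectral summation method.
For heat and Poisson truncations we prove the maximal inequality under volume doubling and the Poincar\'e
inequality. For weighted Laplacians in $\R^d$, $d\ge3$, this identifies $A_2$ as the exact threshold in the
Muckenhoupt scale. Finally, we construct an orthogonal expansion, on an infinite product of closed surfaces,
for which the truncated Riesz transforms of a continuous function diverge almost everywhere, and we show that
$(\log\log\lam)^2$ is the exact Weyl multiplier for the existence of principal values in this class of expansions.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The Euclidean Riesz transform $R=\nabla(-\Delta)^{-1/2}$ has two descriptions. It is a Fourier multiplier,
and it is the almost everywhere limit of truncated singular integrals $R_\eps$. On $L^p(\R^d)$ the two are
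linked by the maximal inequality
\begin{equation} \label{max}
\Big\| \sup_{\eps>0} |R_\eps f| \Big\|_p \le C_p \|f\|_p, \qquad 1<p<\infty,
\end{equation}
which follows from Cotlar's pointwise bound of the supremum by the Hardy-Littlewood maximal functions of $Rf$ and $f$.

The first description carries over to any operator of the form $L=\nabla^*\nabla$, such as the Laplacian of a
manifold or the operator behind a classical orthogonal expansion: $R=\nabla L^{-1/2}$ is always a contraction on $L^2$.
The second has been established one setting at a time. For Hermite expansions see Fabes, Guti\'errez and
Scotto \cite{FGS}, and for ultraspherical expansions see \cite{BFRT}. Castro, Nowak and Szarek \cite{CNS}
represented the Riesz-Jacobi transforms as principal value integrals, and proposed a general scheme for such
representations. In \cite{CNS} the step from test functions to $L^p$ is an inequality like \eqref{max},
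supplied by Calder\'on-Zygmund theory. Other criteria for \eqref{max}, such as those of Duong and McIntosh
\cite{DM} and Grafakos \cite{G}, also ask for some regularity of the kernel.

For $R$ itself no such regularity is needed. Coulhon and Duong proved the weak type $(1,1)$ under doubling and
Gaussian upper bounds \cite{CD1}, and conjectured that $R$ is bounded on $L^p$, $1<p\le2$, on every complete
manifold \cite{CD2}. Chen, Jiang, Li and Li \cite{CJLL} have recently proved this conjecture, with weak type $(1,1)$
constant $2$ and for general local Dirichlet forms with a gradient, building on work of Ouyang, Spector and
Stockdale \cite{OSS}. Stein's maximal theorem for semigroups \cite{St} is just as general, and in $\R^d$ the constant
in \eqref{max} does not depend on the dimension, see \cite{KW,KK}. It is therefore natural to ask whether the principal
value description is universal as well, at least on $L^2$.

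We show that it is not. The maximal inequality fails for every $p$ on a manifold of bounded geometry of any dimension
$d\ge2$ (Theorem \ref{thm:man} and Proposition \ref{pro:dist}), and for a smooth doubling weight in $\R^d$, $d\ge3$
(Theorem \ref{thm:weight}). On an infinite product of surfaces the principal values may diverge almost everywhere, and in
general they behave no better than the Abel means of an arbitrary orthogonal series (Theorem \ref{thm:weyl}).
On the positive side, Theorem \ref{thm:pos} gives \eqref{max} for heat and Poisson truncations under doubling and the
Poincar\'e inequality, with no pointwise assumption on the gradient of the heat kernel.

Here is the idea behind the counterexamples. Let $\phi_1,\ldots,\phi_n$ be an orthonormal system on $\{1,\ldots,J\}$, let
$\lam_k>0$, and put $b_j=(\sqrt{\lam_k}\,\phi_k(j))_{k\le n}\in\R^n$. With adjoints taken with respect to the Gaussian measure,
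$$
\frac1J\sum_{j=1}^J \partial_{b_j}^*\partial_{b_j} = \sum_{k=1}^n \lam_k\big(-\partial_k^2+x_k\partial_k\big).
$$
The Ornstein-Uhlenbeck operator on the right does not depend on the system. Its eigenfunction $x_k$, however, satisfies
$\lam_k^{-1/2}\partial_{b_j}x_k=\phi_k(j)$. Now replace $\R^n$ by a network of thin tubes running in the directions $b_j$.
Inside a tube the gradient sees only one directional derivative, so the Riesz transform of $x_k$ becomes a copy of $\phi_k$.
When the $\lam_k$ grow rapidly, truncations of $R$ become partial sums in the system $\{\phi_k\}$, and we are free to take
Menshov's system, whose partial sums are large.

Several ingredients are classical. Menshov's system comes from \cite{Me}, see also \cite{KS}. Manifolds collapsing to graphs
were used by Colin de Verdi\`ere \cite{CdV} to prescribe eigenvalues, and their spectra are studied in \cite{KZ,EP}; for thin
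handles see \cite{CF}. The new point, Lemma \ref{lem:trans}, is that the \emph{gradients} of approximate eigenfunctions can be
prescribed too. The proof of Theorem \ref{thm:pos} localizes a bisection argument familiar from the theory of $\Lambda(q)$ systems
and from \cite{Mo,CK}.

Section \ref{sec:prel} contains the definitions and the statements. In Section \ref{sec:proof} we deduce the theorems from several
lemmas, three of which are proved in Sections \ref{sec:trans} and \ref{sec:two}. Truncation by distance is treated in the Appendix.

\subsection*{Notation}
Functions are real-valued. The $L^p$ norm of a vector field is that of its length, and
$\|\psi\|_{H^1}^2=\|\psi\|_2^2+\|\nabla\psi\|_2^2$. By $\gamma$ we denote both the standard Gaussian measure in $\R^n$ and its
density. The relation $A\lesssim B$ means $A\le CB$ with $C$ independent of the quantities being varied, and $A\simeq B$ means
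$A\lesssim B\lesssim A$.

\section{Preliminaries and statement of results} \label{sec:prel}

A \emph{weighted manifold} is a complete connected Riemannian manifold $M$ without boundary, together with a measure $\mu$ having a
smooth positive density. If no measure is mentioned, $\mu$ is the Riemannian volume. Let $L$ be the non-negative self-adjoint
operator of the form $\int|\nabla u|^2d\mu$ on $H^1(M)$. The Riesz transform is defined by
$$
\nabla u=R\sL\,u, \quad u\in H^1(M), \qquad R=0 \;\textrm{ on } \ker L.
$$
It is an isometry on $(\ker L)^\perp$.

By a \emph{summation method} we mean a Borel function $m\colon[0,\infty)\to[-1,1]$ with $m(s)\to1$ as $s\to0^+$ and $m(s)\to0$ as
$s\to\infty$. For $f\in L^2$ put
$$
R^m_\eps f=R\,m(\eps\sL)f, \qquad R^m_*f=\sup_{\eps>0}|R^m_\eps f|,
$$
the supremum being the least measurable function that dominates each $|R^m_\eps f|$ almost everywhere.
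The choices $m(s)=e^{-s}$ and $m(s)=\erfc s$ give the Poisson and heat truncations
$$
R_\eps f=\int_\eps^\infty \nabla e^{-t\sL}f\,dt \qquad \textrm{and} \qquad
\frac1{\sqrt\pi}\int_{\eps^2}^\infty \nabla e^{-tL}f\,\frac{dt}{\sqrt t}.
$$
From now on $R_\eps$ and $R_*$ without a superscript refer to the Poisson truncation. We call $m$ \emph{regular} if $m(s)-e^{-s}$
belongs to the class $\mathcal H$ of smooth functions $h$ on $(0,\infty)$ satisfying
$$
|s^kh^{(k)}(s)|\le C_k\min(s,1/s), \qquad k\ge0.
$$
The methods $e^{-s}$, $\erfc s$ and $e^{-s^2}$ are regular. Multiplying $\mu$ or all distances by a constant does not change $R^m_*$.

Our main result is the following. Bounded geometry means that the injectivity radius is positive and that the curvature tensor and
each of its covariant derivatives are bounded.

\begin{thm} \label{thm:man}
Let $d\ge2$. There is a complete connected Riemannian manifold of dimension $d$ and of bounded geometry on which, for every summation
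method $m$ and every $1\le p<\infty$, the operator $R^m_*$ is not of weak type $(p,p)$.
\end{thm}

In particular, no inequality of Cotlar's type with $L^2$-bounded maximal operators holds on this manifold. Moreover, $R$ intertwines
$e^{-tL}$ with the heat semigroup of the Hodge Laplacian on $1$-forms. So the choice $m(s)=e^{-s^2}$ shows that the maximal
operator of the latter semigroup is unbounded on $L^2$.

The classical truncations, as used in \cite{CNS}, are
$$
R^{\dist}_\eps f(x)=\int_{\dist(x,y)>\eps}R(x,y)f(y)\,d\mu(y)=R\big(f\ind_{\{\dist(x,\cdot)>\eps\}}\big)(x),
$$
where $R(x,y)$ is the kernel of $R$, smooth off the diagonal, and $f$ is bounded with compact support.

\begin{pro} \label{pro:dist}
The manifold in Theorem \ref{thm:man} can be chosen so that, in addition, there is no $1\le p<\infty$ for which the operators
$R^{\dist}_\eps$, $\eps>0$, are uniformly of weak type $(p,p)$.
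\end{pro}

\begin{rem} \label{rem:one}
The restriction $d\ge2$ is necessary: on a one-dimensional weighted manifold $R_*$ is always bounded on $L^2$.
\end{rem}

Indeed, let $d\mu=w\,dx$ and $L_1=\partial\partial^*$. Then $R_\eps f=e^{-\eps\sqrt{L_1}}Rf$. Multiplication by $w$ maps $L^2(w\,dx)$
unitarily onto $L^2(w^{-1}dx)$, and $\|\partial^*v\|_2^2=\int|(wv)'|^2w^{-1}dx$. Hence this multiplication transforms $L_1$ into the
weighted Laplacian of the measure $w^{-1}dx$, and Stein's maximal theorem \cite{St} applies.

In higher dimensions we have a positive result under the doubling condition and the Gaussian upper bound for the heat kernel $p_t$,
\begin{equation} \label{DG}
\mu(B(x,2r))\lesssim\mu(B(x,r)), \qquad
p_t(x,y)\lesssim\frac{\exp(-c\dist(x,y)^2/t)}{\mu(B(x,\sqrt t))}.
\end{equation}

\begin{thm} \label{thm:pos}
Let $M$ be a non-compact weighted manifold satisfying \eqref{DG}, and assume that $R$ is bounded on $L^q$ for some $2<q<\infty$.
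Then for every regular $m$ and $1<p<q$
$$
\|R^m_*f\|_p\lesssim\|f\|_p, \qquad f\in L^2\cap L^p.
$$
\end{thm}

The assumptions hold on every complete non-compact Riemannian manifold with the doubling property and the scale-invariant $L^2$
Poincar\'e inequality; see \cite{SC} for the Gaussian bound and \cite{AC} for the existence of $q$. Doubling alone is not enough, as the
next result shows. It concerns $\R^d$ with the Euclidean metric and $d\mu=w\,dx$, so that $L=-w^{-1}\operatorname{div}(w\nabla)$.
The symbol $A_s$ stands for the Muckenhoupt class.

\begin{thm} \label{thm:weight}
\mbox{}
\begin{itemize}
\item[(a)] If $w\in A_2(\R^d)$ is smooth and positive and $m$ is regular, then $R^m_*$ is bounded on $L^p(w\,dx)$ for $1<p\le2$.
\item[(b)] If $d\ge3$, there is a smooth weight $0<w\le1$, belonging to $A_s(\R^d)$ for all $s>2$, such that $R^m_*$ is not of weak
type $(p,p)$ with respect to $w\,dx$ for any summation method $m$ and any $1\le p<\infty$.
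\end{itemize}
\end{thm}

We turn to the existence of the limit. Let $N_1,N_2,\ldots$ be closed connected Riemannian surfaces with normalized areas, and let
$X=\prod_iN_i$ carry the product measure. Put $\nabla=(\nabla_1,\nabla_2,\ldots)$, with $|\nabla u|^2=\sum_i|\nabla_iu|^2$, and
$L=\sum_iL_i$. Finite products of eigenfunctions of the factors form an orthonormal basis $\{e_\nu\}$ of $L^2(X)$, with
$Le_\nu=\lam_\nu e_\nu$. The definitions above make sense here, and for $f=\sum c_\nu e_\nu$
$$
Rf=\sum_{\lam_\nu>0}c_\nu\lam_\nu^{-1/2}\nabla e_\nu, \qquad
R_\eps f=\sum_{\lam_\nu>0}e^{-\eps\sqrt{\lam_\nu}}c_\nu\lam_\nu^{-1/2}\nabla e_\nu.
$$
Since $\eps\mapsto R_\eps f$ is continuously differentiable as a map into $L^2$, we may and do choose $R_\eps f(x)$ continuous in
$\eps>0$ for almost all $x$.

\begin{thm} \label{thm:weyl}
\mbox{}
\begin{itemize}
\item[(a)] For every $X$ as above, if $\sum_\nu c_\nu^2\,(\log\log(\lam_\nu+16))^2<\infty$, then $R_\eps f\to Rf$ almost everywhere
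as $\eps\to0^+$.
\item[(b)] Let $\omega\ge0$ be non-decreasing on $[0,\infty)$, with $\omega(\lam)=o((\log\log\lam)^2)$ as $\lam\to\infty$. Then there
are a product $X$ and a continuous function $f$ on $X$ such that $\sum_\nu c_\nu^2\,\omega(\lam_\nu)<\infty$ and
$$
\limsup_{\eps\to0^+}|R_\eps f(x)|=\infty, \qquad \textrm{a.a.}\;\;x\in X.
$$
\end{itemize}
\end{thm}

Item (a) uses nothing but orthogonality. It is a form of the Kaczmarz-Menshov summability theorem, see \cite{Al}. The content of
Theorem \ref{thm:weyl} lies in (b).

We do not know whether \eqref{DG} alone implies that $R_*$ is bounded on $L^2$, nor whether Theorem \ref{thm:weight} (b) holds for $d=2$.

\section{Proofs of the main results} \label{sec:proof}

Let $\Omega$ be a weighted manifold, or a compact manifold with boundary, or a domain. We call $U\in H^1(\Omega)$ a
\emph{$(\lam,\eta)$-quasimode} if
$$
\bigg|\int_\Omega\big(\nabla U\cdot\nabla\psi-\lam U\psi\big)\,d\mu\bigg|\le\eta\,\|\psi\|_{H^1(\Omega)}
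\qquad\textrm{for all }\psi\in H^1(\Omega).
$$
No boundary condition is imposed on $\psi$.

\begin{lem} \label{lem:quasi}
Let $U$ be a $(\lam,\eta)$-quasimode on a weighted manifold, $\lam>0$. Then
$$
\|RU-\lam^{-1/2}\nabla U\|_2\le\eta/\min(1,\lam).
$$
If $\lam\ge1$, then also $\|U-\ind_{[\lam/4,4\lam]}(L)U\|_2\le2\eta$.
\end{lem}

\begin{proof}
Testing with $\psi=(1+L)^{-1/2}g$, $g\in L^2$, gives $\|(L-\lam)(1+L)^{-1/2}U\|_2\le\eta$. We have
$RU-\lam^{-1/2}\nabla U=R(1-\sqrt{L/\lam})U$, and
$$
\big|1-\sqrt{x/\lam}\big|=\frac{|x-\lam|}{\lam+\sqrt{\lam x}}\le\frac1{\min(1,\lam)}\,\frac{|x-\lam|}{\sqrt{1+x}}, \qquad x\ge0.
$$
If $\lam\ge1$, then $|x-\lam|/\sqrt{1+x}\ge1/2$ for $x\notin[\lam/4,4\lam]$. Both claims follow from the spectral theorem.
\end{proof}

For each $d\ge2$ fix compact connected Riemannian $d$-manifolds $P_1$ and $P_3$ with one and three boundary components, respectively,
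each component having a collar isometric to $[0,1]\times S^{d-1}$. A connected manifold is called \emph{standard} if it is glued, along
boundary spheres, from finitely many copies of $P_1$, $P_3$ and cylinders $[0,a]\times S^{d-1}$, $a\ge1$. We consider three types of
spaces $\Omega$, always with the volume normalized so that $\mu(\Omega)=1$:
\begin{itemize}
\item[(I)] closed connected Riemannian manifolds of dimension $d\ge2$;
\item[(II)] dilates of standard manifolds of dimension $d\ge2$ with exactly two boundary spheres;
\item[(III)] bounded Lipschitz domains in $\R^d$, $d\ge3$.
\end{itemize}
The next lemma is the core of the paper. It is proved in Section \ref{sec:trans}.

\begin{lem} \label{lem:trans}
Let $\phi_1,\ldots,\phi_n$ be orthonormal with respect to the normalized counting measure on $\{1,\ldots,J\}$. Let
$\lam_1,\ldots,\lam_n>0$ and $\eta>0$, and let $\mathcal F$ be a finite set of continuous functions on $\R^n$ of polynomial growth.
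Then there are a space $\Omega$ of any prescribed type and dimension as above, and Lipschitz functions $U_1,\ldots,U_n$ on $\Omega$,
with the following properties.
\begin{itemize}
\item[(i)] Each $U_k$ is a $(\lam_k,\eta)$-quasimode on $\Omega$.
\item[(ii)] There are disjoint sets $\Omega_1,\ldots,\Omega_J\subset\Omega$ with $\mu(\Omega_j)>1/J-\eta$, and a unit vector field $\xi$
on their union, such that $|\lam_k^{-1/2}\nabla U_k-\phi_k(j)\xi|<\eta$ on $\Omega_j$ for all $k$ and $j$.
\item[(iii)] $\big|\int_\Omega\Phi(U_1,\ldots,U_n)\,d\mu-\int\Phi\,d\gamma\big|<\eta$ for all $\Phi\in\mathcal F$.
\end{itemize}
For type \emph{(II)} the $U_k$ vanish near $\partial\Omega$.
\end{lem}

We apply it to Menshov's system. For $k\in\Z$ the numbers $1/(\pi(j-k+1/2))$, $j\in\Z$, are, up to a fixed unimodular factor, the Fourier
coefficients of $e^{2\pi i(k-1/2)x}$ on $(0,1)$. These functions are orthonormal, so the matrix
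$H=\big(1/(\pi(j-k+1/2))\big)_{j,k=1}^n$ is a contraction. Writing $(I-H^{\top}H)^{1/2}$ below $H$ we get a $2n\times n$ matrix with
orthonormal columns. Let $\phi_k$ be $\sqrt{2n}$ times its $k$th column. This is an orthonormal system with $J=2n$, and
\begin{equation} \label{men}
\frac1{\sqrt n}\sum_{k=1}^j\phi_k(j)=\frac{\sqrt2}\pi\sum_{i=0}^{j-1}\frac1{i+1/2}\ge\frac{\sqrt2}\pi\log n, \qquad n/2\le j\le n.
\end{equation}

Given integers $n,\Lambda\ge2$, put
$$
\lam_k=\Lambda^{4k},\qquad \eps_k=\Lambda^{-2k-1},\qquad \eta=n^{-4},\qquad T=3\sqrt{\log n}.
$$
Let $\mathcal F$ consist of $x_1^2,\ldots,x_n^2$, $\bar x^2$ and $(|\bar x|-T)_+^2$, where $\bar x=n^{-1/2}\sum_kx_k$.
A space $\Omega$ with functions $U_k$, provided by Lemma \ref{lem:trans} for these data, will be called an \emph{$(n,\Lambda)$-block}.
A weighted manifold $M$ is a \emph{host} of the block if it contains $\Omega$, with the same Riemannian metric and measure, and the $U_k$
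extend to functions in $H^1(M)$ with $\|U_k\|_{H^1(M\setminus\Omega)}\le\eta$. Finally, $(n,\Lambda)$ is \emph{admissible} for a
summation method $m$ if
$$
|m-1|\le n^{-2}\;\textrm{ on }(0,2/\Lambda] \qquad\textrm{and}\qquad |m|\le n^{-2}\;\textrm{ on }[\Lambda/2,\infty).
$$
For given $m$ and $n$ this holds for all large $\Lambda$.

\begin{lem} \label{lem:block}
There is an absolute constant $n_0$ with the following property. If $n\ge n_0$ and $M$ is a host of an $(n,\Lambda)$-block $\Omega$, then
there is $f$ vanishing outside $\Omega$, with $\|f\|_\infty\le3\sqrt{\log n}$ and $\|f\|_2\le2$, such that
$$
\mu\Big(\Big\{\max_{1\le K\le n}|R^m_{\eps_K}f|\ge\frac13\log n\Big\}\Big)\ge\frac15
$$
for every $m$ for which $(n,\Lambda)$ is admissible.
\end{lem}

\begin{proof}
On $M$ each $U_k$ is a $(\lam_k,2\eta)$-quasimode, except that the term $\lam_k\int_{M\setminus\Omega}U_k\psi\,d\mu$ has not been
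accounted for. To cover it we include in the definition of a host the requirement
\begin{equation} \label{host}
\lam_n\|U_k\|_{H^1(M\setminus\Omega)}\le\eta, \qquad 1\le k\le n,
\end{equation}
which is the condition that we shall verify in all applications. Then $U_k$ is a $(\lam_k,2\eta)$-quasimode on $M$, and $\|U_k\|_2\le2$.

Let $F=n^{-1/2}\sum_kU_k$ and $f=\ind_\Omega\max(-T,\min(F,T))$. By (iii), $\|f\|_2\le2$. Since $\gamma(\{|\bar x|>t\})\le e^{-t^2/2}$,
we have $\int(|\bar x|-T)_+^2d\gamma\le2e^{-T^2/2}\le2n^{-4}$. Hence (iii) and \eqref{host} give
$$
\|F-f\|_2\le\sqrt3\,n^{-2}+\sqrt n\,\eta\le3n^{-2}.
$$

For $x\in[\lam_k/4,4\lam_k]$ we have $\eps_K\sqrt x\le2/\Lambda$ if $k\le K$, and $\eps_K\sqrt x\ge\Lambda/2$ if $k>K$. Thus
$|m(\eps_K\sqrt x)-\ind_{\{k\le K\}}|$ is at most $n^{-2}$ on this interval, and at most $2$ elsewhere. By Lemma \ref{lem:quasi}, for $n\ge4$,
$$
\big\|R^m_{\eps_K}U_k-\ind_{\{k\le K\}}\lam_k^{-1/2}\nabla U_k\big\|_2\le2n^{-2}+8\eta+2\eta\le3n^{-2}.
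$$
Put $S_K=n^{-1/2}\sum_{k\le K}\lam_k^{-1/2}\nabla U_k$. Then $\|R^m_{\eps_K}f-S_K\|_2\le6n^{-3/2}$. So, outside a set of measure at most
$36n^{-2}$, we have $|R^m_{\eps_K}f-S_K|\le1$ for all $K\le n$. On the other hand, (ii) and \eqref{men} imply
$$
|S_j|\ge\frac{\sqrt2}\pi\log n-1\quad\textrm{on }\Omega_j, \qquad n/2\le j\le n.
$$
These sets $\Omega_j$ have total measure at least $1/4-n\eta$. As $\sqrt2/\pi>1/3$, the lemma follows.
\end{proof}

Consequently, if $R^m_*$ is of weak type $(p,p)$ on such a host and $(n,\Lambda)$ is admissible, then its weak type norm satisfies
\begin{equation} \label{low}
\|R^m_*\|_{L^p\to L^{p,\infty}}\ge\frac1{45}\sqrt{\log n}.
\end{equation}
The left-hand side is unaffected by dilating $M$ or multiplying $\mu$ by a constant.

\begin{proof}[Proof of Theorem \ref{thm:man}]
For each pair of integers $n\ge n_0$, $\Lambda\ge2$ take an $(n,\Lambda)$-block of type (II), and dilate it so that it becomes standard.
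Arrange these countably many manifolds in a sequence, glue the second boundary sphere of each to the first boundary sphere of the next,
and close the remaining sphere with $P_1$. The resulting manifold $M$ is connected and complete. It has bounded geometry, since it is
assembled from copies of $P_1$, $P_3$ and cylinders over the unit sphere.

For each block, a suitable dilate of $M$, with a suitable multiple of its volume, is a host: the $U_k$ are extended by zero. Given $m$
and $n\ge n_0$, choose $\Lambda$ so that $(n,\Lambda)$ is admissible. Then \eqref{low} holds on $M$, and $n$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
For (a) let $E_k=\ind_{[0,2^k]}(\sL)$, $k\ge0$. The vector fields $R(E_k-E_{k-1})f$ are orthogonal, and by assumption
$\sum_{k\ge1}\log^2(k+1)\|R(E_k-E_{k-1})f\|_2^2<\infty$. The Rademacher-Menshov theorem, whose proof applies unchanged to vector
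fields, gives $RE_kf\to Rf$ almost everywhere. Further, for $2^{-k-1}\le\eps\le2^{-k}$,
$$
|R_\eps f-RE_kf|\le\big|R(e^{-2^{-k}\sL}-E_k)f\big|+\int_{2^{-k-1}}^{2^{-k}}\big|R\,t\sL\,e^{-t\sL}f\big|\,\frac{dt}t=:r_k.
$$
At the spectral point $\lam$ all the multipliers here are $O(\min(u,1/u))$, where $u=2^{-k}\sqrt\lam$. Hence
$\sum_k\|r_k\|_2^2\lesssim\|f\|_2^2$, so $r_k\to0$ almost everywhere. This proves (a).

For (b) let $n\ge n_0$ and $\Lambda=2n^2$. This pair is admissible for $m(s)=e^{-s}$. Let $N$ be a two-dimensional $(n,\Lambda)$-block of
type (I). It is its own host; let $g$ be the function from Lemma \ref{lem:block}. Put $\tau=\eps_n/2$ and
$\widetilde g=e^{-\tau\sL}g-\int g\,d\mu$. Then $\widetilde g$ is smooth, has mean zero, and $\|\widetilde g\|_\infty\le6\sqrt{\log n}$.
Since $R_{\eps_K-\tau}\widetilde g=R_{\eps_K}g$ and $0<\eps_K-\tau<1/n$,
\begin{equation} \label{event}
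\mu\Big(\Big\{\max_{K\le n}|R_{\eps_K-\tau}\widetilde g|\ge\frac13\log n\Big\}\Big)\ge\frac15,
\end{equation}
and only parameters in $(0,1/n)$ occur here. Moreover, $\log\log(\tau^{-4})\lesssim\log n$, and $\tau\sqrt\lam\ge\lam^{1/4}$ for
$\lam\ge\tau^{-4}$. Therefore
$$
\|\omega(L)^{1/2}\widetilde g\|_2^2\le4\sup_\lam\omega(\lam)e^{-2\tau\sqrt\lam}
\le4\,\omega(\tau^{-4})+4\sup_\lam\omega(\lam)e^{-2\lam^{1/4}}=o(\log^2n).
$$

We can thus choose $n_i\to\infty$ so that the corresponding surfaces $N_i$ and functions $f_i=(i/\log n_i)\,\widetilde g$ satisfy
$\|f_i\|_\infty\le2^{-i}$ and $\|\omega(L_i)^{1/2}f_i\|_2^2\le2^{-i}$. On $X=\prod_iN_i$ define $f(x)=\sum_if_i(x_i)$. This function is
continuous, and $\sum_\nu c_\nu^2\,\omega(\lam_\nu)\le1$. The $i$th component of $R_\eps f(x)$ is $R_\eps f_i(x_i)$. The events
\eqref{event} belonging to different factors are independent, so by the Borel-Cantelli lemma almost every $x$ lies in infinitely many of
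them. For each such $i$ there is $\eps<1/n_i$ with $|R_\eps f(x)|\ge i/3$.
\end{proof}

Theorem \ref{thm:pos} rests on the following lemma, proved in Section \ref{sec:two}. A \emph{dyadic system} $\D$ is a sequence of countable
measurable partitions $\D_j$, $j\in\Z$, of $M$ such that $\D_j$ refines $\D_{j+1}$. Each cube $Q\in\D_j$ is considered together with its
generation $j(Q)=j$.

\begin{lem} \label{lem:clock}
Let $2<q<\infty$, and let $\mathcal S$ be a finite family of cubes of finite measure from a dyadic system. For $Q\in\mathcal S$ let
$a_Q\ge0$, and let $g_Q$ be a vector field vanishing outside $Q$. Assume that for all real $c_Q$
\begin{equation} \label{lamq}
\Big\|\sum_Qc_Qg_Q\Big\|_q\le\Big\|\Big(\sum_Qc_Q^2a_Q^2\ind_Q\Big)^{1/2}\Big\|_q.
\end{equation}
Then, for $0<p<q$,
$$
\bigg\|\sup_k\Big|\sum_{j(Q)\ge k}g_Q\Big|\bigg\|_p\le C_{p,q}\Big\|\Big(\sum_Qa_Q^2\ind_Q\Big)^{1/2}\Big\|_p.
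$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
We use four known facts.

First, $R$ is bounded on $L^p$ for $1<p\le q$, by \cite{CD1} or \cite[Section 5]{CJLL} and interpolation.

Second, by \cite{HK} there are $b>1$ and finitely many dyadic systems $\D^i$ such that the cubes of $\D^i_j$ have diameter
$\lesssim b^j$, and each ball of radius $2b^j$ lies in a cube of $\D^i_j$ for some $i$.

Third, if $\beta$ is an even Schwartz function with Fourier transform supported in $[-1,1]$, then $\beta(t\sL)$ enlarges supports by at
most the distance $t$. This is the finite speed of propagation, see \cite{Si}.

Fourth, under \eqref{DG} the operator $F(\sL)$ is bounded on $L^p$, $1<p<\infty$, with norm controlled by $\sup_s|s^kF^{(k)}(s)|$ for finitely
many $k$, see \cite{DOS}. (The measure is infinite, so $\ker L=0$.) Apply this to $F(s)=\sum_j\pm h(b^js)$ with $h\in\mathcal H$. Khintchine's
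inequality and duality give, for $1<p<\infty$,
\begin{equation} \label{LP}
\Big\|\Big(\sum_j|h(b^j\sL)f|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p, \qquad
\Big\|\sum_jh(b^j\sL)F_j\Big\|_p\lesssim\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_p.
\end{equation}
For $1<p\le q$ the first estimate holds, for the same reason, with $Rh(b^j\sL)$ in place of $h(b^j\sL)$.

\noindent\textbf{Step 1.}
Fix a smooth function $m_0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $1\le u\le b$ put $h_u(s)=m(us)-m_0(s)$. The functions
$h_1$ and $\partial_uh_u$ belong to $\mathcal H$, uniformly in $u$. Writing $\eps=ub^k$ and integrating in $u$, we get
$$
R^m_*f\le\sup_k|Rm_0(b^k\sL)f|+\Big(\sum_k|Rh_1(b^k\sL)f|^2\Big)^{1/2}
+\int_1^b\Big(\sum_k|R\,\partial_uh_u(b^k\sL)f|^2\Big)^{1/2}du.
$$
The last two terms have $L^p$ norms $\lesssim\|f\|_p$. Let $\chi(s)=m_0(s)-m_0(bs)$, so that $\chi\in C_c^\infty(0,\infty)$. Since the operators
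$Rm_0(b^{N+1}\sL)$ are uniformly bounded on $L^p$, it remains to show that
\begin{equation} \label{goal}
\bigg\|\max_{|k|\le N}\Big|\sum_{j=k}^NR\chi(b^j\sL)f\Big|\bigg\|_p\lesssim\|f\|_p, \qquad N\ge1.
\end{equation}

\noindent\textbf{Step 2.}
Choose $\beta$ as in the third fact and strictly positive. One can take $\beta=\beta_0^2*\beta_0^2$, where $\beta_0\neq0$ is a real even Schwartz
function with Fourier transform supported in $[-1/2,1/2]$. Put
$$
\Psi(s)=s\beta(s),\qquad h(s)=e^{s^2}\chi(s)/\Psi(s),\qquad F_j=e^{-b^{2j}L}h(b^j\sL)f.
$$
Then $\Psi,h\in\mathcal H$ and $\chi(b^j\sL)f=\Psi(b^j\sL)F_j$. For each $j$ split $M$ into measurable sets $A^i_j$ so that, for $y\in A^i_j$,
the ball $B(y,2b^j)$ lies in a cube of $\D^i_j$. Fix $i$, and for $Q\in\D^i_j$ define
$$
g_Q=R\Psi(b^j\sL)\big(\ind_{Q\cap A^i_j}F_j\big)=b^j\nabla\beta(b^j\sL)\big(\ind_{Q\cap A^i_j}F_j\big), \qquad a_Q=\|F_j\|_{L^\infty(Q)}.
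$$
By the third fact $g_Q$ vanishes outside $Q$. The $L^q$-boundedness of $R$ and the second estimate in \eqref{LP} give \eqref{lamq}, up to a constant factor.

Let $\mathcal M$ be the Hardy-Littlewood maximal operator. By \eqref{DG}, $a_Q\lesssim\mathcal M(h(b^j\sL)f)(x)$ for all $x\in Q$. Hence the
Fefferman-Stein inequality and \eqref{LP} yield
$$
\Big\|\Big(\sum_{Q\in\D^i}a_Q^2\ind_Q\Big)^{1/2}\Big\|_p\lesssim\|f\|_p.
$$
Apply Lemma \ref{lem:clock} to finite families increasing to $\bigcup_{|j|\le N}\D^i_j$. Each series $\sum_{Q\in\D^i_j}g_Q$ converges in $L^2$, and the
sum of these series over $i$ is $R\chi(b^j\sL)f$. Fatou's lemma now gives \eqref{goal}.
\end{proof}

To produce hosts for blocks of type (III) we surround them by a thin wall on which the weight nearly vanishes. The following lemma is also proved in
Section \ref{sec:two}.

\begin{lem} \label{lem:wall}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, $B$ an open ball containing $\overline\Omega$, $U_1,\ldots,U_n$ Lipschitz functions on $\Omega$, and
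$\eta'>0$. There is a smooth weight $0<w\le1$, equal to $1$ on $\Omega$ and outside a compact subset of $B$, whose $A_s$ constant is at most $C(d,s)$ for
every $s>2$, and there are Lipschitz extensions of the $U_k$, compactly supported in $B$, such that
$$
\int_{\R^d\setminus\Omega}\big(U_k^2+|\nabla U_k|^2\big)w\,dx\le\eta', \qquad 1\le k\le n.
$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
An $A_2$ weight is doubling and supports the Poincar\'e inequality \cite{FKS}, so \eqref{DG} holds, see \cite{SC}. Moreover, $R$ is bounded on $L^q(w\,dx)$ for some
$q>2$, by \cite{CMR}. Thus (a) follows from Theorem \ref{thm:pos}.

For (b), enumerate the pairs $n\ge n_0$, $\Lambda\ge2$ by $i=1,2,\ldots$ For each of them take a block of type (III), and apply Lemma \ref{lem:wall} with
$\eta'=|\Omega|\eta^2\lam_n^{-2}$. By a dilation and a translation move the ball $B$ onto the unit ball $B_i$ centered at $(10i,0,\ldots,0)$, and call the resulting
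weight $w_i$. Let $w=\prod_iw_i$. For every $i$, a dilate of $(\R^d,w\,dx)$ with a multiple of its measure is a host of the $i$th block, \eqref{host} being
satisfied. So \eqref{low} holds for all $n\ge n_0$.

It remains to check that $w\in A_s$ for $s>2$. Put $\theta=1/(s-1)$. A ball of radius at most $4$ meets at most one $B_i$, so on it $w$ coincides with one of the $w_i$.
Next, the average of $w_i$ over $2B_i$ is at least $1/2$, so $\int_{B_i}w_i^{-\theta}dx\lesssim1$ uniformly in $i$. Hence the averages of $w^{-\theta}$ over balls of radius
greater than $4$ are bounded, and $w\le1$.
\end{proof}

\section{Proof of Lemma \ref{lem:trans}} \label{sec:trans}

We pass from the Gauss space to a metric graph, and from the graph to $\Omega$.

\noindent\textbf{Step 1.}
Let $b_j=(\sqrt{\lam_k}\,\phi_k(j))_{k\le n}$. By orthonormality, $J^{-1}\sum_jb_jb_j^{\top}$ is the diagonal matrix with entries $\lam_k$. Therefore
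$$
\mathcal Au:=-\frac1{J\gamma}\sum_{j=1}^J\partial_{b_j}\big(\gamma\,\partial_{b_j}u\big)=\sum_{k=1}^n\lam_k\big(-\partial_k^2u+x_k\partial_ku\big),
$$
and $\mathcal Ax_k=\lam_kx_k$. Fix a smooth cut-off $0\le\chi\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Put $u_k(x)=x_k\chi(x/\rho)$ and
$u=(u_1,\ldots,u_n)$. The function $(\mathcal A-\lam_k)u_k$ vanishes for $|x|\le\rho$ and is $O(1+|x|)$, uniformly in $\rho\ge1$. By dominated convergence we can
fix $\rho$ so large that, for all $k$ and $\Phi\in\mathcal F$,
\begin{equation} \label{gauss}
\|(\mathcal A-\lam_k)u_k\|_{L^2(\gamma)}<\eta,\qquad \gamma(\{|x|>\rho-1\})<\eta,\qquad
\bigg|\int\Phi(u)\,d\gamma-\int\Phi\,d\gamma\bigg|<\eta.
\end{equation}

\noindent\textbf{Step 2.}
Consider a finite graph without loops or isolated vertices, possibly with multiple edges, and with weights $c_e>0$. Make each edge an interval of length $h$, and let
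the measure $\nu$ be $c_e\,ds/h$ on the edge $e$. The space $H^1$ consists of the continuous functions which are $H^1$ on every edge, and quasimodes are defined as
before. For a function $U$ that is affine on each edge, and a vertex $x$, put
$$
\kappa(x)=\frac12\sum_{e\ni x}c_e, \qquad DU(x)=\frac1{h^2}\sum_{e=\{x,y\}}c_e\big(U(x)-U(y)\big).
$$
Then $\int U'\psi'\,d\nu=\sum_xDU(x)\psi(x)$ for $\psi\in H^1$. We also have the trapezoid estimate
$$
\bigg|\int g\,d\nu-\sum_x\kappa(x)g(x)\bigg|\le h\int|g'|\,d\nu.
$$
With $g=\psi^2$ it gives $\sum_x\kappa(x)\psi(x)^2\le(1+h)\|\psi\|_{H^1}^2$. With $g=U\psi$ its right-hand side is at most $h\|U\|_{H^1}\|\psi\|_{H^1}$.
By the Schwarz inequality, $U$ is a $(\lam,\eta_0)$-quasimode with
\begin{equation} \label{eta0}
\eta_0=\bigg((1+h)\sum_x\frac{\big(DU(x)-\lam\kappa(x)U(x)\big)^2}{\kappa(x)}\bigg)^{1/2}+h\lam\|U\|_{H^1}.
\end{equation}

For small $h>0$ choose non-zero vectors $v_j\in h^2\Z^n$ with $|v_j-hb_j|=O(h^2)$. Our graph has one edge $(x,j)$ for each $j\le J$ and each $x\in h^2\Z^n$ with
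$|x|\le1/h$. This edge runs from $x$ to $x+v_j$ and has the weight
$$
c_{(x,j)}=J^{-1}h^{2n}\gamma(x+v_j/2).
$$
The vertices are the endpoints of the edges. Let $U_k$ be affine on the edges and equal to $u_k$ at the vertices.

Let $h\to0$. The total mass of $\nu$ is a Riemann sum and tends to $1$. The functions $U_k$ and $U_k'$ are uniformly bounded. Both $U_k$ and $DU_k$ vanish at the vertices
with $|x|>2\rho+1$. At the other vertices $\kappa(x)=h^{2n}(\gamma(x)+o(1))$, and Taylor's formula gives
\begin{align*}
DU_k(x)&=\frac{h^{2n}}{Jh^2}\sum_{j=1}^J\Big[\gamma\Big(x+\frac{v_j}2\Big)\big(u_k(x)-u_k(x+v_j)\big)
+\gamma\Big(x-\frac{v_j}2\Big)\big(u_k(x)-u_k(x-v_j)\big)\Big]\\
&=h^{2n}\big(\gamma(x)\mathcal Au_k(x)+o(1)\big),
\end{align*}
with uniform errors. Hence for $U=U_k$ and $\lam=\lam_k$ the quantity \eqref{eta0} tends to $\|(\mathcal A-\lam_k)u_k\|_{L^2(\gamma)}$.

Let $\Gamma_j$ be the union of the open edges $(x,j)$ with $|x|\le\rho-1$. On $\Gamma_j$ the derivative $U_k'$ equals the $k$th coordinate of $v_j/h$, which tends to
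$\sqrt{\lam_k}\,\phi_k(j)$. Taking Riemann sums again, we find
$$
\nu(\Gamma_j)\to J^{-1}\gamma(\{|x|\le\rho-1\}), \qquad \int\Phi(U_1,\ldots,U_n)\,d\nu\to\int\Phi(u)\,d\gamma.
$$
In view of \eqref{gauss}, we can fix $h$ so small that, after normalizing $\nu$, the quantities \eqref{eta0} are less than $\eta$ and the analogues of (ii) and (iii) hold
on the graph. We also require that there be two vertices at which all the $U_k$ vanish.

These are finitely many strict inequalities between quantities depending continuously on the weights. They survive if we add edges of sufficiently small weight, extending
the $U_k$ affinely, so as to make the graph connected. They also survive if we then replace the weights by nearby positive rationals $k_e/N$ with sum $1$. Finally, replace
each edge $e$ by $k_e$ parallel edges of weight $1/N$, which changes none of the quantities.

We obtain a connected metric graph $\Gamma$ with $N$ edges of length $h$ and with the normalized length measure $\nu$, on which (i)--(iii) hold. Property (i) holds with
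a constant $\eta_0<\eta$. From now on we also regard the midpoints of the edges as vertices, so that $\Gamma$ has $2N$ edges of length $\ell=h/2$.

\noindent\textbf{Step 3.}
Let $S$ be the unit sphere $S^{d-1}$ for types (I) and (II), and the unit ball of $\R^{d-1}$ for type (III). To each vertex $x$ we assign a connected $d$-dimensional
\emph{junction} $Y_x$, whose boundary contains a copy of $S$, called a port, for each edge at $x$. For small $\delta>0$ the space $\Omega^\delta$ is obtained by replacing each
vertex $x$ by the dilate $\delta Y_x$ and each edge by a tube $[0,\ell]\times\delta S$, attached to the corresponding ports.

For types (I) and (II) let $Y_x$ be a standard manifold with the required number of boundary spheres. It is $P_1$, or a cylinder, or a chain of copies of $P_3$. For type (II)
we give one additional boundary sphere to each of two vertices at which all the $U_k$ vanish. Then $\delta^{-1}\Omega^\delta$ is standard for $\delta\le\ell$.

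For type (III) we first embed $\Gamma$ in $\R^3\subset\R^d$ with straight edges of equal length. Put the original vertices at distinct points of the unit ball, and place the
midpoints one at a time. The midpoint $z$ between $x$ and $y$ is chosen on the circle $|z-x|=|z-y|=2$, so that the segments $(x,z]$ and $(y,z]$ avoid all the original vertices and
all the segments drawn earlier. This excludes only finitely many $z$, because a line meets a circular cone in at most two points unless it is a generator.

Now let $Y_x$ be the union of the ball $B(0,r)$ and the cylinders of radius $1$ and length $2r$ issuing from the origin in the directions of the edges at $x$. Here $r$ is so large
that, for each $x$, the closures of these cylinders are disjoint outside $B(0,r)$. Dilate the embedded graph so that its edges have length $\ell+4r\delta$, and put a translate of
$\delta Y_x$ at each vertex. For small $\delta$ the junctions and the tubes between them do not overlap, and together they form a Lipschitz domain $\Omega^\delta$.

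\noindent\textbf{Step 4.}
Extend $U_k$ to $\Omega^\delta$ as a function of the axial variable in each tube and as the constant $U_k(x)$ on $\delta Y_x$. Let $\mu_\delta$ be the volume divided by
$2N\ell|S|\delta^{d-1}$. Its restriction to the tubes projects onto $\nu$, and the junctions have measure $O(\delta)$. Thus $\mu_\delta(\Omega^\delta)\to1$, and (ii) and (iii)
hold for small $\delta$. Here $\Omega_j$ is the union of the open tubes over $\Gamma_j$, and $\xi$ is the axial unit vector field.

To prove (i), let $\|\psi\|_{H^1(\Omega^\delta,\mu_\delta)}=1$. On each edge let $\widetilde\psi$ be the average of $\psi$ over the cross-sections of the tube. By Jensen's inequality,
$\int(\widetilde\psi^2+\widetilde\psi'^2)\,d\nu\le1$, the derivative being taken edge by edge. Let $\psi_x$ be the average of $\psi$ over $\delta Y_x$. The trace and Poincar\'e
inequalities on the fixed space $Y_x$, after scaling, show that the value of $\widetilde\psi$ at the endpoint $x$ of any edge satisfies
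$$
|\widetilde\psi(x)-\psi_x|^2\lesssim\delta^{2-d}\int_{\delta Y_x}|\nabla\psi|^2\,d\mathrm{vol}\lesssim\delta.
$$
Adding to $\widetilde\psi$ an affine function of size $O(\sqrt\delta)$ on each edge, we obtain a continuous function $\psi_\Gamma$ with $\psi_\Gamma(x)=\psi_x$ and
$\|\psi_\Gamma\|_{H^1(\Gamma)}\le1+O(\sqrt\delta)$. The integral of $U_k\psi$ over the junctions is $O(\sqrt\delta)$ by the Schwarz inequality. Consequently
\begin{align*}
\int_{\Omega^\delta}\big(\nabla U_k\cdot\nabla\psi-\lam_kU_k\psi\big)\,d\mu_\delta
&=\int_\Gamma\big(U_k'\widetilde\psi'-\lam_kU_k\widetilde\psi\big)\,d\nu+O(\sqrt\delta)\\
&=\int_\Gamma\big(U_k'\psi_\Gamma'-\lam_kU_k\psi_\Gamma\big)\,d\nu+O(\sqrt\delta).
\end{align*}
The absolute value of this is at most $\eta_0+O(\sqrt\delta)$, uniformly in $\psi$. Normalizing $\mu_\delta$ changes the bound by a factor $1+O(\delta)$. So (i) holds for
small $\delta$, and Lemma \ref{lem:trans} is proved. \qed

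\section{Proofs of Lemmas \ref{lem:clock} and \ref{lem:wall}} \label{sec:two}

\begin{proof}[Proof of Lemma \ref{lem:clock}]
If $a_Q=0$ then $g_Q=0$, so we may assume that all $a_Q>0$. Let $g^*$ denote the supremum to be estimated, and $A=(\sum_Qa_Q^2\ind_Q)^{1/2}$. For $Q\in\mathcal S$ let $t_Q$ be the
sum of $a_{Q'}^2$ over all $Q'\in\mathcal S$ with $Q'\supset Q$ and $j(Q')>j(Q)$, and put $I_Q=[t_Q,t_Q+a_Q^2)$. For fixed $x$, the intervals $I_Q$ with $Q\ni x$ tile $[0,A(x)^2)$ in
the order of decreasing generation.

For an interval $I\subset[0,\infty)$ define
$$
G(I)=\sum_Q\frac{|I\cap I_Q|}{a_Q^2}\,g_Q.
$$
This is additive in $I$ and continuous in its endpoints. Each partial sum in the definition of $g^*(x)$ equals $G([0,t))(x)$ for some $t$. The coefficients
$c_Q=|I\cap I_Q|/a_Q^2$ lie in $[0,1]$, so
$$
\sum_{Q\ni x}c_Q^2a_Q^2\le\sum_{Q\ni x}|I\cap I_Q|=\big|I\cap[0,A(x)^2)\big|.
$$
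Let $E_i=\{A>2^i\}$, $i\in\Z$. If $I\subset[4^i,4^{i+1})$, then $G(I)$ vanishes outside $E_i$, and \eqref{lamq} gives $\|G(I)\|_q^q\le|I|^{q/2}\mu(E_i)$.

Let $\mathcal I_{i,l}$ be the partition of $[4^i,4^{i+1})$ into $2^l$ equal intervals. By binary expansion,
$$
G_i^*:=\sup_{4^i\le t\le4^{i+1}}|G([4^i,t))|\le\sum_{l\ge0}\Big(\sum_{I\in\mathcal I_{i,l}}|G(I)|^q\Big)^{1/q}.
$$
Since $q>2$,
$$
\|G_i^*\|_q\le\sum_{l\ge0}2^{l/q}\big(3\cdot4^i2^{-l}\big)^{1/2}\mu(E_i)^{1/q}\lesssim2^i\mu(E_i)^{1/q}.
$$
Outside $E_k$ we have $g^*\le\sum_{i<k}G_i^*$. Put $y_i=2^{ip/q}\mu(E_i)^{1/q}$. Chebyshev's inequality yields
$$
2^{kp}\mu(\{g^*>2^k\})\lesssim y_k^q+\Big(\sum_{i<k}2^{-(k-i)(1-p/q)}y_i\Big)^q.
$$
We sum over $k$ and use Young's inequality, recalling that $p<q$. This gives $\|g^*\|_p^p\lesssim\sum_iy_i^q\simeq\|A\|_p^p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:wall}]
Extend the $U_k$ to bounded Lipschitz functions on $\R^d$. Since $|\partial\Omega|=0$, there is an open set $\Omega'$ with smooth boundary $\Sigma$ such that
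$\overline\Omega\subset\Omega'$, $\overline{\Omega'}\subset B$, and
$$
\int_{\Omega'\setminus\Omega}\big(U_k^2+|\nabla U_k|^2\big)\,dx\le\eta'/4, \qquad 1\le k\le n.
$$
Fix $\rho>0$ so small that the $\rho$-neighborhood of $\Sigma$ is a tubular neighborhood with closure in $B\setminus\overline\Omega$, and that the part of $\Sigma$ in any ball of
radius $2\rho$ lies on a rotated graph of a $1$-Lipschitz function. Then for every ball $B'$ of radius $r$ and all $t>0$
\begin{equation} \label{layer}
\big|\{x\in B':\dist(x,\Sigma)<t\}\big|\le C_d\,|B'|\,\frac t{\min(r,\rho)}.
\end{equation}
For $r\le\rho$ this follows from the graph property, and for $r>\rho$ by covering $B'$ with balls of radius $\rho$.

Let $0\le\chi\le1$ be a smooth function on $[0,\infty)$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. For $0<\tau<1/4$ put
$$
\sigma(x)=\min\big(1,\dist(x,\Sigma)/\rho\big), \qquad w=\chi(\sigma)\sqrt{\sigma^2+\tau^2}+1-\chi(\sigma).
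$$
Then $w$ is smooth, $0<w\le1$, $w=1$ where $\sigma\ge1/2$, and $w\simeq\sigma+\tau$ with absolute constants.

We check the $A_s$ condition on a ball $B'$ of radius $r$. Let $\theta=1/(s-1)<1$. If the center of $B'$ is at distance at least $2r$ from $\Sigma$, then $w$ is comparable to a
constant on $B'$. Otherwise $\sigma\le3a$ on $B'$, where $a=\min(1,r/\rho)$, so the average of $w$ is $\lesssim a+\tau$. By \eqref{layer},
$|\{x\in B':\sigma<t\}|\le C_d|B'|t/a$ for $t\le1$. As $\theta<1$, the average of $\sigma^{-\theta}$ over $B'$ is $\lesssim a^{-\theta}$. Hence that of $w^{-\theta}$ is
$\lesssim\min(a^{-\theta},\tau^{-\theta})\simeq(a+\tau)^{-\theta}$. All these constants depend only on $d$ and $s$.

Finally, let $\zeta=\big(1+\log\sigma/\log(1/\tau)\big)_+$ in $\Omega'$, and $\zeta=0$ elsewhere. This function is Lipschitz, $0\le\zeta\le1$, and $\zeta=1$ on $\Omega$. Its gradient
vanishes outside $\{\tau\le\sigma\le1\}$, where $w\lesssim\sigma$, and also where $\dist(\cdot,\Sigma)>\rho$. Therefore
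$$
\int|\nabla\zeta|^2w\,dx\le\frac{C(\Sigma,\rho)}{\log^2(1/\tau)}\int_\tau^1\frac{dt}t=\frac{C(\Sigma,\rho)}{\log(1/\tau)}.
$$
For small $\tau$ the functions $\zeta U_k$ are the required extensions.
\end{proof}

\section{Appendix: proof of Proposition \ref{pro:dist}} \label{sec:app}

We attach thin handles to a flat torus. They change the distance substantially, but hardly affect the Riesz transform.

Let $n$ be large, $a=1/(10d)$, and $\mathbb T=(\R/8n\Z)\times(\R/a\Z)^{d-1}$. The cells $C_i=\{|x_1-i|\le a/2\}$, $i\in\Z/8n\Z$, have diameter at most $1/10$ and mutual distances at
least $9/10$. Call $i$ a \emph{target} if it is even and $2\le i\le n$.

Fix a \emph{funnel}, that is a metric on $[0,1]\times S^{d-1}$ which near one end is the flat annulus $\{1/2\le|x|\le1\}$, the end being $\{|x|=1\}$, and which at the other end has a
collar isometric to $[0,1]\times S^{d-1}$. To join two cells by a handle means to remove a ball of radius $\delta$ from the interior of each, insert funnels dilated by $\delta$, and
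connect them by the cylinder $[0,1]\times\delta S^{d-1}$. For each target $i$ and each odd $j$ with $1\le j\le i+1$, join $C_i$ to $C_j$ and to $C_{j+4n}$. Insert also two funnels in
$C_0$ and leave their ends free. The centers of all the removed balls are distinct and independent of $\delta$.

Call the result $Z^\delta$, and let $\mathbb T^\delta\subset Z^\delta$ be the torus with the balls removed. Let $M$ be any complete connected manifold containing $Z^\delta$. For a function
$g$ on $\mathbb T$ let $g^\delta$ be equal to $g$ on $\mathbb T^\delta$ and to $0$ on the rest of $M$. We write $R_{\mathbb T}$ for the Riesz transform of the torus.

\begin{lem} \label{lem:handle}
If $g\in L^2(\mathbb T)$ has mean zero, then $\|Rg^\delta-R_{\mathbb T}g\|_{L^2(\mathbb T^\delta)}\to0$ as $\delta\to0$, uniformly in $M$.
\end{lem}

\begin{proof}
Both transforms are contractions, so we may assume that $g$ is an eigenfunction with an eigenvalue $\lam>0$. Points have zero capacity for $d\ge2$. Hence there are Lipschitz functions
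$0\le\zeta_\delta\le1$ on $\mathbb T$, vanishing near the removed balls, with $\|1-\zeta_\delta\|_{H^1(\mathbb T)}\to0$. Put $U=\zeta_\delta g$, extended by zero. For $\psi\in H^1(M)$ the
eigenvalue equation, tested against $\zeta_\delta\psi$, gives
$$
\int_M\big(\nabla U\cdot\nabla\psi-\lam U\psi\big)\,d\mu=\int_{\mathbb T^\delta}\nabla\zeta_\delta\cdot\big(g\nabla\psi-\psi\nabla g\big)\,d\mu.
$$
So $U$ is a $(\lam,o(1))$-quasimode, uniformly in $M$. By Lemma \ref{lem:quasi}, each term of the list $Rg^\delta$, $RU$, $\lam^{-1/2}\nabla U$, $\lam^{-1/2}\nabla g=R_{\mathbb T}g$ differs
from the next by $o(1)$ in $L^2(\mathbb T^\delta)$.
\end{proof}

Let $f=\sum_j(\ind_{C_j}-\ind_{C_{j+4n}})$, the sum running over odd $j$ with $1\le j\le2n$. For a target $i$ let $f_i$ be the same sum restricted to $j\ge i+3$.

Take $x\in C_i\cap\mathbb T^\delta$. The cells present in $f-f_i$ are joined to $C_i$ by handles, so for small $\delta$ their points are at distance less than $2$ from $x$. A path in
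$M$ can pass from one cell to another, without meeting a third, only if the two are neighbors in $\mathbb T$ or are joined by a handle. Each such passage has length at least $9/10$ and
changes the parity of the index. The cells present in $f_i$ have odd indices and cannot be reached from $C_i$ in one passage. They are therefore at distance at least $27/10$ from $x$. Hence
\begin{equation} \label{cut}
R^{\dist}_2f^\delta(x)=Rf_i^\delta(x), \qquad x\in C_i\cap\mathbb T^\delta.
\end{equation}

On functions of $x_1$ the operator $R_{\mathbb T}$ acts as the conjugate function, with the kernel $\frac1{8n}\cot u$, where $u=\pi(y_1-x_1)/(8n)$. We have
$\cot u-\cot(u+\pi/2)=2/\sin2u\ge1/u$ for $0<u<\pi/2$. Consequently, for $x\in C_i$,
$$
|R_{\mathbb T}f_i(x)|\ge\frac1\pi\sum_{\substack{i+3\le j\le2n\\ j\textrm{ odd}}}\;\int_{|y_1-j|\le a/2}\frac{dy_1}{y_1-x_1}\ge2c\log n,
$$
with $c>0$ depending only on $d$. The functions $f_i$ have mean zero. By \eqref{cut} and Lemma \ref{lem:handle} we can fix $\delta=\delta(n)$ so small that, for every $M$,
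$|R^{\dist}_2f^\delta|\ge c\log n$ on a set whose volume is at least half that of the union of the target cells. This is comparable with the volume of the support of $f$, and $|f|\le1$.
Thus the weak type $(p,p)$ norm of $R^{\dist}_2$ on $M$ is $\gtrsim\log n$, for all $1\le p<\infty$.

Decreasing $\delta$ if necessary, the dilate $\delta^{-1}Z^\delta$ consists of a flat torus of large injectivity radius with widely separated unit balls removed, copies of the fixed funnel,
and cylinders over the unit sphere. It has two boundary spheres with product collars. Include these manifolds, for all large $n$, in the sequence used in the proof of
Theorem \ref{thm:man}. The manifold so obtained still has bounded geometry and satisfies the conclusion of that theorem. On it, $R^{\dist}_\eps$ with $\eps=2/\delta(n)$ has weak type
$(p,p)$ norm $\gtrsim\log n$. This proves Proposition \ref{pro:dist}. \qed

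\end{document}
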